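# Chaotic collective motion on arbitrarily small scales for generic populations of globally coupled tent maps

Claude

*Autonomous unpublished manuscript*

## Abstract

The collective motion of infinitely many globally coupled tent maps is proved to include chaotic motions for generic parameters. For every nonzero coupling $K>-1/2$, the mean field has positive topological entropy for an open dense set of slopes. For a residual set of slopes and almost every coupling, chaotic motions exist within every distance $\delta$ of the stationary state. Along a sequence $\delta\to0$ their entropy is at least $(\log 1/\delta)^{-1-o(1)}$.

## I. Introduction

In a large population of chaotic elements, the mean field may keep moving even when the number of elements tends to infinity [1,2]. Globally coupled tent maps are a standard model of this phenomenon. Nakagawa and Komatsu [3] found numerically that their collective motion has a positive Lyapunov exponent $\lambda$ even when it looks quasi-periodic. They also found that the chaos is confined to a scale $\delta_c\sim\exp(-1/\lambda)$. Related estimates had been derived, without full proofs, by Ershov and Potapov [4].

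Rigorous results have mostly concerned the absence of such motion (see the review [5]). Keller [6], confirming an analysis by Chawanya and Morita [7], excluded it at weak coupling when the orbit of the peak falls on the fixed point. For weakly coupled smooth expanding maps, Ahmad and Tanzi [8] proved that the mean-field exponent is negative. Wormell [9] gave precise numerical evidence of a homoclinic tangency in another mean-field model. We know of no proof that the model of [3] has collective chaos at any parameter value.

In this paper we prove it for an open dense set of parameters. We first express the response of the population through the orbit of the peak. We then choose this orbit, by an arbitrarily small change of slope, so that only one slow mode can be excited. Finally, we show that the amplitude of this mode can follow any binary code.

## II. Model: globally coupled tent maps

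Let $f(X)=-a|X|+(a-1)/2$ with $\sqrt2<a<2$. The infinite population obeys

$$\rho_{n+1}(X)=\int\delta\big(X-f(X')-Kh_n\big)\rho_n(X')\,dX',\qquad h_n=\int f\rho_n\,dX. \tag{1}$$

Throughout, $K>-1/2$ and $K\neq0$, so that $\kappa=K/(1+K)$ satisfies $0<|\kappa|<1$.

The map $f_1(x)=1-a|x|$ has the fixed point $p=1/(1+a)$ and a mixing invariant density $\rho_*$. Let $\mu$ be the mean of $\rho_*$; then $|\mu|<1$. Put $X=c_*x$ with $c_*=(a-1)/[2(1-\kappa\mu)]$, and let $\rho_n$ now denote the density of $x$. Equation (1) is equivalent to

$$\rho_n=\mathcal L_n\rho_{n-1},\qquad u_n=\kappa(m_n-\mu),\qquad m_n=\int x\rho_n\,dx, \tag{2}$$

where $\mathcal L_n$ is the transfer operator of $f_1+u_n$. The mean field is $h_{n-1}=h_*+c_*u_n/K$, with stationary value $h_*=c_*\mu/(1+K)$.

Write $x_k=f_1^k(1)$ for the orbit of the peak. We call $a$ *silver* if some $x_k$ equals $p$.

Silver slopes are dense. In an interval without them, the signs of $x_k-p$ would not depend on $a$. Every interval contains a slope with a periodic peak [10], so this sign sequence would be periodic. Every interval also contains a slope whose peak has a dense orbit in $[1-a,1]$ [11]. Visits near $p$ then give arbitrarily long alternating blocks, while a visit to $(1-a,-p)$ gives two consecutive minus signs. No periodic sequence has both properties.

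## III. Entropy of the collective motion

Consider solutions of Eq. (1), defined for all $n\in\mathbb Z$, whose densities have uniformly bounded support and variation and which satisfy $\sup_n|h_n-h_*|\le\delta$. Let $\mathcal C(n,r)$ be the largest number of such solutions whose records $h_1,\dots,h_n$ differ pairwise by more than $r$ at some time. The topological entropy of the collective motion below the scale $\delta$ is

$$H(\delta)=\lim_{r\to0}\limsup_{n\to\infty}\frac1n\log \mathcal C(n,r).$$

It vanishes if these solutions form a finite union of periodic orbits and quasi-periodic tori.

**Theorem.**

1. There is an open set of parameters $(a,K)$, dense in every line $K=\text{const}$, on which $H(\delta)>0$ for some $\delta$.
2. For every $K$ there is a residual set of slopes with the following property. For each $\nu>0$ there are arbitrarily small $\delta$ with
$$H(\delta)\ge(\log1/\delta)^{-1-\nu}. \tag{3}$$
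In particular $H(\delta)>0$ for every $\delta>0$.
3. There is a residual set of slopes, each of which has this property for Lebesgue-almost every $K$.

We prove it in the following form.

**Proposition.** Let $a_0$ be silver, let $\mathfrak m$ be a probability measure on the couplings, and let $\nu>0$. There are a slope $a$ with $|a-a_0|<\nu$, a scale $\delta<\nu$, and a set $I'$ with $\mathfrak m(I')>1-\nu$, such that Eq. (3) holds within a fixed positive distance of $\{a\}\times I'$.

Taking $\nu=2^{-j}$ and varying $a_0$ gives an open dense set $O_j$ of slopes. For $a\in\bigcap_jO_j$, the Borel–Cantelli lemma gives the property in statement 2 for $\mathfrak m$-almost every $K$. Point masses yield statements 1 and 2. A measure equivalent to Lebesgue measure yields statement 3.

From now on we fix $a_0$ and a compact set $I$ of values of $\kappa$ carrying measure greater than $1-\nu/2$. Positive constants $c,C$ are uniform in $\kappa\in I$ and in the large parameter $M$ introduced in Sec. V.

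## IV. Response of the distribution to a small mean field

Let $J$ be a symmetric interval with half-length strictly between $1$ and $1/(a_0-1)$. It is invariant under $f_1+u_n$ when $a$ is near $a_0$ and $u_n$ is small. For the moment we regard $u$ as a prescribed input.

**Lemma 1.** For such $a$ and $u$ there are probability densities $\rho_n=\mathcal L_n\rho_{n-1}$ on $J$, uniformly bounded in BV, with

$$\Big\|\mathcal L_n\cdots\mathcal L_{m+1}\psi-\rho_n\textstyle\int\psi\Big\|_{BV}\le Ce^{-c(n-m)}\|\psi\|_{BV}$$

for $\psi$ supported in $J$. In $L^1$, $\rho_n$ is continuous in $u$ for the product topology. It changes by $O(r|\log r|)$ when $a$ and all the $u_n$ change by at most $r$.

*Proof.* This is the usual two-norm argument [12]. Since $0$ is not periodic at $a_0$, the laps of $k$-fold compositions have lengths bounded below for fixed $k$. These compositions therefore satisfy $\operatorname{Var}\mathcal L^{(k)}\psi\le2a^{-k}\operatorname{Var}\psi+C_k\|\psi\|_1$. A perturbation of size $r$ changes one step by at most $Cr\|\psi\|_{BV}$ in $L^1$.

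If $\int\psi=0$, exponential mixing at $a_0$ shows that after $j$ steps the $L^1$ norm is at most $C(e^{-cj}+jr)\|\psi\|_{BV}$. For large fixed $j$ and small $r$, another $j$ steps bring the BV norm below $\frac12\|\psi\|_{BV}$. Iteration gives the decay, and hence the existence of $\rho_n$. The last two claims follow by comparing densities over a finite stretch of the past, of length $C|\log r|$ for the final one. ∎

Assume now that $\inf_k|x_k|\ge c$. A step of height $s$ at $x\ne0$ is carried to a step of height $s/f_1'(x)$ at $f_1(x)$, and a new step is created at $1$. This gives the known representation (see [4,7,13])

$$\rho_*=\sum_{k\ge0}s_k\mathbf 1_{x<x_k},\qquad s_k=s_0/(f_1^k)'(1).$$

From $x_{k+1}=1+f_1'(x_k)x_k$ we get $\sum s_k=0$ and $s_kx_k=-\sum_{j>k}s_j$. Integration gives $\sum s_kx_k=1$ and $\sum s_kx_k^2=2\mu$.

Let $z$ denote the delay, $(zu)_n=u_{n-1}$, and define

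$$S(z)=\sum_{k\ge0}s_kz^{-k},\qquad \Gamma(z)=-\sum_{k\ge0}(x_k-\mu)\sum_{j\ge1}s_{k+j}z^{-j}.$$

The identities above give

$$S(1)=0,\qquad \frac{dS}{dz}(1)=1,\qquad \Gamma(1)=\mu. \tag{4}$$

The function $S$ has no other zero on the unit circle. Such a zero would make $\sum s_kz^{-k}\mathbf 1_{x<x_k}$ a nonzero compactly supported eigenfunction with eigenvalue $z$, contradicting mixing.

**Lemma 2.** Let $\sup|u_n|\le U$ with $U$ small, and put

$$w=S(z)u/s_0,\qquad \varphi_l(w)=\int_0^w\big[f_1^l(1+y)-\mu\big]\,dy .$$

Then

$$m_n-\mu=(\Gamma u)_n+s_0\sum_{l\ge0}\varphi_l(w_{n-l})+O(U^{1+c}). \tag{5}$$

*Proof.* Put $\xi_{n,k}=-\sum_{j\ge1}u_{n+j}s_{k+j}/s_k=O(U)$. The driven map sends $x_k+\xi_{n,k}$ exactly to $x_{k+1}+\xi_{n+1,k+1}$. Hence $\bar\rho_n=\sum_ks_k\mathbf 1_{x<x_k+\xi_{n,k}}$ satisfies

$$\mathcal L_n\bar\rho_{n-1}=\bar\rho_n+s_0\chi_n .$$

Here $\chi_n$ is the signed indicator of the interval from $1+\xi_{n,0}$ to $1+u_n$, and $\int\chi_n=w_n$.

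The mass of $\bar\rho_n$ is $1+\sum_k s_k\xi_{n,k}$. The functions $d_n=\rho_n\int\bar\rho_n-\bar\rho_n$ have zero mean and obey $d_n=\mathcal L_nd_{n-1}+s_0(\chi_n-w_n\rho_n)$. By Lemma 1,

$$d_n=s_0\sum_{m\le n}\big(\mathcal L_n\cdots\mathcal L_{m+1}\chi_m-w_m\rho_n\big).$$

The first moment of the left side is $m_n-\mu-(\Gamma u)_n+O(U^2|\log U|)$.

On the right, compare the first moment of the term $m=n-l$ with $\varphi_l(w_m)$. Up to a time $l_0=\log_a(1/U)-O(1)$, both the driven and the undriven intervals are carried affinely, and corresponding points differ by $\xi_{m+l,l}=O(U)$. Afterwards they differ by $O(Ua^{l-l_0})$. At time $l_0$ both transported indicators have BV norm $O(U)$, so by Lemma 1 both later terms are $O(Ue^{-c(l-l_0)})$. Use the comparison of points for $l-l_0\le\frac12\log_a(1/U)$ and the decay beyond that. This proves Eq. (5). ∎

## V. Slopes with a prescribed orbit of the peak

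Let $M$ be a large hundredth power and $\Delta=M^{1.01}$. Let $q$ and $L$ be odd integers nearest to $\log^2M$ and $2\Delta\log^2M$. Put $\varepsilon=a^{-L}$. An error is *negligible* if it and its derivatives of fixed order are smaller than every power of $1/M$.

Let $\Omega\subset[M,L-M]$ be any set of integers with gaps at least $q$. Start from the signs of the orbit $x_k^0$ at $a_0$, which are eventually all $+$. Change to $-$ the signs at the times in $\Omega$ and at $L,L+2,L+4,\dots$. Call the resulting signs $\sigma_k$.

These signs occur for a slope $a=a_0+O(e^{-cM})$. To see this, let $x_k(a)$ be the bounded solution of $x_k=\sigma_k(1-x_{k+1})/a$. For the original signs, $x_0(a_0)=1$ and $dx_0/da=-1/(a_0s_0)\ne0$ by Eq. (4). The change of signs perturbs $x_0$ by $O(e^{-cM})$, so $x_0(a)=1$ has a root as claimed.

From time $L$ on, the sequence is the two-cycle $x_\mp=(1\mp a)/(1+a^2)$. For $l<L$, up to negligible errors,

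$$x_l=x_l^0-2p\sum_{j\in\Omega,\,j\ge l}(-a)^{l-j}+(x_--p)(-a)^{l-L}. \tag{6}$$

Since $p+2p/a<1$ for $a>\sqrt2$, all $x_k$ with $k\ge1$ stay below $1-c$. Thus $\sigma_kx_k\ge c$, and the sequence is the true orbit of the peak.

Write $w=\varepsilon W$, and separate the first $L$ linear terms in Eq. (5). The consistency condition (2) becomes

$$S(z)E(z)u=s_0\varepsilon\,[\mathcal N(W)+\mathcal E(u)], \tag{7}$$

where

$$E(z)=\frac{\kappa^{-1}-\Gamma(z)}{S(z)}-\sum_{l<L}(x_l-\mu)z^l,\qquad \mathcal N(W)_n=\sum_{j\ge-L}\Psi_j(W_{n-L-j}),$$

$$\Psi_j(W)=\varepsilon^{-1}\varphi_{L+j}(\varepsilon W)-(x_{L+j}-\mu)W\,\mathbf 1_{j<0}.$$

On the set $\sup|u_n|\le\varepsilon M^5$, the remainder $\mathcal E$ is continuous in $u$ and is $O(e^{-cL})$. By Lemma 1, the consistency condition for any parameters within $\varepsilon^2$ of $(a,\kappa)$ has the same form (7). Only $\mathcal E$ changes, and it obeys the same bound.

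**The linear part.** By Eq. (6),

$$E(z)=R(z)+B(z)\sum_{j\in\Omega}z^j,\qquad B(z)=\frac{2p}{1+1/(a_0z)}. \tag{8}$$

Here $R$ is independent of $\Omega$. It is obtained by using the values of $\Gamma,S,\mu,p,x_-$ at $a_0$ and omitting the sum in Eq. (6). The error in Eq. (8) is a negligible function divided by $1-z$, and it affects no estimate below.

A prime on a function of $z$ will denote differentiation along the unit circle. By Eq. (4) and summation of geometric series,

$$\frac c{|1-z|}-CL\le|R|\le\frac C{|1-z|},\qquad |R'|\le\frac C{|1-z|^2}+\frac{CL}{|1-z|}. \tag{9}$$

**The nonlinear part.** For $|W|\le M$,

$$|\Psi_j'|\le C,\qquad |\Psi_j(W)|\le a^jW^2\ \ (j<0),\qquad|\Psi_j(W)|\le C(1+|W|)e^{-cj}\ \ (j\ge0). \tag{10}$$

The second bound holds because $f_1$ is $a$-Lipschitz. The third follows from Lemma 1, applied at the end of the affine stage of the interval from $1$ to $1+\varepsilon W$.

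For the alternating input $W_n=(-1)^nA$ we have $\mathcal N(W)_n=g_0(A)+(-1)^ng(A)$, with $g_0$ even and $g$ odd. By Eq. (10), both functions are bounded and equicontinuous on $[-2,2]$, uniformly in $M$ and $\Omega$.

Let $0<A\le1$. For $0\le j<j_0=\log_a(1/A)-O(1)$, the interval is still carried affinely, and $\Psi_j(\pm A)=\pm A(x_{L+j}-\mu)+O(a^jA^2)$. Later terms are $O(Ae^{-c(j-j_0)})$, and the terms with $j<0$ sum to $O(A)$. Since $L$ is odd, the alternating sum along the two-cycle gives

$$g(A)=A\Big[\frac a{1+a^2}\log_a\frac1A+O(1)\Big]. \tag{11}$$

## VI. Chaos in the amplitude equation

Put $b(A)=g(A)-(\Lambda+1)A$, where $|\Lambda-\Lambda_0|\le C_\Lambda$. The constant $C_\Lambda$ will arise in Sec. VIII and depends only on $a_0$ and $I$. By Eq. (11), we can fix $\Lambda_0$ large, and then $A_1\in(0,1)$ and $C_0$, so that

$$b(1)\le-1,\qquad b(A)\ge A\ \text{ on }[0,A_1],\qquad|b|\le C_0\ \text{ on }[-2,2].$$

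We consider

$$A''+b(A)+V*A+\mathfrak e=0,\qquad V(t)=\eta\gamma e^{-\gamma t}\cos(\omega t)\,\mathbf 1_{t>0}. \tag{12}$$

The convolution will act as a self-sustained clock, and $A$ can change sign at chosen ticks of this clock. For a prescribed slowly varying coefficient, the pinning of transition layers in this way goes back to [14].

**Lemma 3.** There are positive constants $\eta\le\frac14,\omega,\gamma,\delta_0,\delta_1,C_1$, depending only on $A_1$ and $C_0$, with the following property.

Let $\mathcal X$ be the set of $C_1$-Lipschitz functions on $\mathbb R$ with $|A|\le1$, with the topology of locally uniform convergence. Let $\mathcal Y$ be a nonempty compact convex subset of a locally convex space. Let $\Xi:\mathcal X\times\mathcal Y\to\mathcal Y$ and $\mathfrak e:\mathcal X\times\mathcal Y\to C(\mathbb R)$ be continuous, with $|\mathfrak e|\le\delta_0$.

Then for every set $\mathcal I\subset\mathbb Z$ there is a pair $(A,Y)$ satisfying $Y=\Xi(A,Y)$ and Eq. (12). If two sets differ in $\{0,\dots,n-1\}$, their functions $A$ differ by more than $\delta_1$ somewhere in $[-C_1,C_1n]$.

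*Proof.* We have $V*A=\eta\operatorname{Re}Z$, where $Z$ is the bounded solution of $Z'=(i\omega-\gamma)Z+\gamma A$. For $Z=\varrho e^{i\vartheta}$ this equation reads

$$\varrho'=-\gamma\varrho+\gamma A\cos\vartheta,\qquad\vartheta'=\omega-\gamma A\sin\vartheta/\varrho. \tag{13}$$

Set $\eta=\varrho_0=A_1/4$. Choose a small angle $\chi$ with $2A_1\cos\chi-2\chi^2\ge\frac32A_1$, and an integer $N_0\ge2$ with $\frac32(2N_0-1)A_1-2\ge2N_0A_1$. Put $v_0=\eta\varrho_0\sin(\chi/2)$ and $\delta_0=v_0/4$.

*Barriers.* The even primitive $\mathcal B$ of $b$ attains its maximum on $[-1,1]$ at some $A_*\in[A_1,1)$. There $b(A_*)=0$, so $A_*>A_1$. Define an even bump $\beta$, decreasing for $t>0$, by

$$\beta(0)=A_*,\qquad\tfrac12\beta'^2=\mathcal B(A_*)-\mathcal B(\beta)+\tfrac12v_0(A_*-\beta).$$

It solves $\beta''+b(\beta)+v_0/2=0$ and reaches $-1$ within time $t_*=2\sqrt{2/v_0}$. Extend it by $-1$. Choose $\omega$ with $2\omega t_*\le\chi/2$, and take $\gamma\ll\omega$.

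Consider phases with $\vartheta(0)=0$ and $|\vartheta'-\omega|\le\gamma/\varrho_0$. Give the time interval $|\vartheta-j\pi|\le\pi/2-\chi$ the sign $(-1)^j$. For $i\in\mathcal I$, merge the intervals $j=2N_0i,\,2N_0i+1,\,2N_0i+2$, with the gaps between them, into one positive interval.

Let $A_-$ be the maximum of the constant $-1$, the constant $A_1$ on the positive intervals, and the bumps centered at their endpoints. Define $A_+$ symmetrically from the negative intervals. Both are Lipschitz and depend continuously on $\vartheta$, and $A_-<A_+$.

If $\varrho_0\le\varrho\le1$, then $v=\eta\varrho\cos\vartheta$ satisfies $|v|\le\eta$, and $v\ge v_0$ under each bump of $A_-$. Thus each smooth piece $\psi$ of $A_-$ satisfies

$$\psi''+b(\psi)+v+\mathfrak e\ge v_0/4. \tag{14}$$

The opposite inequality, with $-v_0/4$, holds for $A_+$.

*Fixed point.* Let $\bar A$ be the truncation of $A$ to $[A_-,A_+]$. Define a map on $(A,\varrho,\vartheta,Y)$ by

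$$\begin{aligned}
A&\mapsto(1-\partial_t^2)^{-1}\big[\bar A+b(\bar A)+v+\mathfrak e(\bar A,Y)\big],& Y&\mapsto\Xi(\bar A,Y),\\
\varrho&\mapsto\gamma\int_0^\infty e^{-\gamma s}(\bar A\cos\vartheta)(t-s)\,ds,&\vartheta&\mapsto\int_0^t\big(\omega-\gamma\bar A\sin\vartheta/\varrho\big).
\end{aligned}$$

The integral of $\bar A\cos\vartheta\,d\vartheta$ is at least $\frac32A_1$ on an ordinary half-period and at least $-2$ on a reversed one. Its mean over each block of $2N_0$ half-periods is therefore at least $A_1/\pi$. For $\gamma/\omega$ small, the new $\varrho$ lies in $[\varrho_0,1]$ and is $2\gamma$-Lipschitz. The new $A$ and its derivative are bounded by $C_0+2$.

These bounds and the conditions on $\vartheta$ define an invariant compact convex set, on which $\bar A\in\mathcal X$ for suitable $C_1$. The Schauder–Tychonoff theorem gives a fixed point.

Suppose that $A<A_-$ somewhere. For small $r>0$, the function $A-A_-+r\sqrt{1+t^2}$ has a negative minimum. At that point a smooth piece $\psi$ touches $A_-$ from below, so $A''\ge\psi''-r$. But $\bar A=\psi$ there, and Eq. (14) gives

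$$A''=A-\psi-b(\psi)-v-\mathfrak e\le\psi''-v_0/4 ,$$

a contradiction. Similarly $A\le A_+$. Hence $\bar A=A$, and Eqs. (13) and (12) hold.

*Separation.* Suppose two solutions differ by at most $\delta_1$ on $[-C_1,C_1n]$. For $C_1$ large, their functions $Z$ differ by at most $2\delta_1$ on $[0,C_1n]$. Their phases start together, and so differ by $O(\delta_1/\varrho_0)$. At phase $(2N_0i+1)\pi$ we have $A\ge A_1$ if $i\in\mathcal I$, and $A\le-A_1$ otherwise. For small $\delta_1$, the two sets therefore agree on $\{0,\dots,n-1\}$. ∎

Let $\mathcal K$ be the kernel of $(1-\partial_t^2-V*)^{-1}$. It exists in $L^1$, and so does $\mathcal K'$, because $\|V\|_1\le\frac14$. We use the Fourier convention $\hat V(x)=\int V(t)e^{-ixt}dt$.

**Lemma 4.** There are polynomials $P(x)$, with real coefficients in $ix$, no real zeros, positive leading coefficient, and arbitrarily large degree $d\in4\mathbb N$, whose kernels $\mathcal K_P$, defined by $\hat{\mathcal K}_P=1/P$, are arbitrarily close to $\mathcal K$ in $L^1$.

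*Proof.* Cutting off $V$ at a large time $\tau$ changes $\mathcal K$ arbitrarily little. After doing so, let $V_d$ be the Taylor polynomial of $\hat V$ of degree $d-1$, and set

$$P=1+x^2-V_d+(\tau x)^d/d!.$$

For real $x$ we have $|\hat V-V_d|\le\frac14(\tau x)^d/d!$, with the corresponding bound for derivatives. Therefore $\operatorname{Re}P\ge\frac34[1+x^2+(\tau x)^d/d!]$ and $|P'|\le C_\tau|P|$, uniformly in $d$. By dominated convergence, $1/P$ and its derivative converge in $L^2$ to $\hat{\mathcal K}$ and its derivative. This implies convergence of the kernels in $L^1$. ∎

Choose $\delta_2<\delta_1/8$ so that $b(A)+A$ changes by at most $\delta_0$ when $A$ changes by $\delta_2$. Fix $P$ with $d>1/\nu$ and

$$(C_0+2)\,\|\mathcal K_P-\mathcal K\|_1\le\delta_2/2. \tag{15}$$

Constants may from now on depend on $P$.

## VII. Suppression of the collective modes

We first choose part of $\Omega$ so that $E$ is large on the whole unit circle. We use the theorem of Balister, Bollobás, Morris, Sahasrabudhe and Tiba [15]: for every $k\ge3$ there is a polynomial $Q_0$ with $k$ coefficients $\pm1$ such that $c\sqrt k\le|Q_0|\le C\sqrt k$ on the unit circle, with absolute constants.

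**Lemma 5.** There are $\Omega_1\subset\{M+qj:0\le j<2M\}$ and $I_M\subset I$ with $\mathfrak m(I\setminus I_M)\to0$ such that, for $\kappa\in I_M$, the function $E_1=R+B\sum_{j\in\Omega_1}z^j$ satisfies

$$|E_1|\ge c\sqrt M,\qquad|E_1'|\le M|E_1|^2,\qquad|E_1|\ge cM^{0.55}\ \text{ if }|1-z|\le1/M. \tag{16}$$

Moreover $c\sqrt M\le E_1(-1)\le C\sqrt M$. Within distance $1/(2q)$ of $-1$, the $j$-th derivative of $E_1$ is $O(\sqrt M(qM)^j+L^j)$.

*Proof.* Write $M=k^{100}$ and $Q(\zeta)=\pm\prod_{i=0}^{99}Q_0(\zeta^{k^i})$. This polynomial has $M$ coefficients $\pm1$, and $|Q|\asymp\sqrt M$ on the circle. Decomposition into aligned blocks of lengths $k^i$ shows that any $n$ consecutive coefficients have sum $O(k\sqrt n)$.

Put $s=M^{-0.02}$, $\ell=M^{0.9}$ and $Y(\zeta)=1/[1-(1-1/\ell)\zeta]$. For real $|\alpha|,|\beta|\le M^{-0.03}$ consider

$$\sum_j\pi_j\zeta^j=\frac{1-s}2\Big(\frac{1-\zeta^M}{1-\zeta}+Q\Big)+\frac s2\,\frac{1-\zeta^{2M}}{1-\zeta}+\big(M^{-0.49}Q+\alpha+\beta\zeta^\ell\big)Y.$$

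By summation by parts, the coefficients of $M^{-0.49}QY$ are $O(M^{-0.49}k\sqrt\ell)=O(M^{-0.03})$. Hence, for $j<2M$, $\pi_j$ lies in $[0,1]$ and within $s$ of $0$ or $1$. The remaining tail is negligible.

Include $M+qj$ in $\Omega_1$ independently with probability $\pi_j$. The total variance is at most $2M^{0.98}$. Bernstein's tail inequality on a net of $O(M)$ points gives, for every $(\alpha,\beta)$, a realization whose rounding error is $O(M^{0.495})$ on the whole circle. Derivatives of this error are controlled by its degree. With $\zeta=z^q$ we obtain

$$\frac{E_1}{Bz^M}=\tilde R+Q\Big(\frac{1-s}2+M^{-0.49}Y\Big)+(\alpha+\beta\zeta^\ell)Y+O(M^{0.495}). \tag{17}$$

Here $\tilde R$ collects $R/(Bz^M)$ and the two geometric sums, so $|\tilde R|\le Cq/|1-\zeta|$. We distinguish three regions.

*(a) $|1-\zeta|\ge1/\ell$.* Since $\operatorname{Re}Y>0$ and $|Y|\asymp1/|1-\zeta|$, the second term of Eq. (17) has modulus at least $c(\sqrt M+M^{0.01}/|1-\zeta|)$. It dominates the others. Termwise differentiation gives $|E_1'|\le M^{1.1}|E_1|$, so Eq. (16) holds. Since $q$ is odd, $z=-1$ belongs to this region. The assertions about $z=-1$ follow, with the sign of $Q$ chosen to make $E_1(-1)$ positive.

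*(b) $|1-z|\le M^{-1.03}$.* The pole in Eq. (9) dominates. Thus $|E_1|\ge c/|1-z|$ and $|E_1'|\le C/|1-z|^2$, which imply Eq. (16).

*(c) The remaining points.* Here $|Y|\ge\ell/2$ and $|E_1'|\le CM^{2.06}$. Apart from rounding, Eq. (17) has the form $Y(X+\alpha+\beta\zeta^\ell)$, where $X$ does not depend on $\alpha,\beta$. By Eq. (9), the derivative of $X+\alpha+\beta\zeta^\ell$ is $O(M^{1.16})$.

Put $r=M^{-0.35}$, and call $(\alpha,\beta)$ bad if $|X+\alpha+\beta\zeta^\ell|\le r$ somewhere in this region. For a bad pair, the bound $2r$ holds on an arc of length $crM^{-1.16}$. At a given $z$, the pairs satisfying the bound $2r$ occupy area at most $Cr\min(1,r/|\ell\arg\zeta|)$. The integral of this area over the slightly enlarged region is $O(r^2\ell^{-1}\log M)$. By Fubini's theorem, the bad pairs have area

$$O(rM^{0.26}\log M)=O(M^{-0.09}\log M),$$

out of the available $4M^{-0.06}$.

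Averaging over $\kappa$, we find one pair that is bad only for a set of couplings of measure at most $M^{-0.02}$. For all other couplings, $|E_1|\ge cr\ell=cM^{0.55}$ in this region, which gives Eq. (16). Finally, points with $|1-z|\le1/M$ lie in (b) or (c). ∎

## VIII. Restoration of one slow mode

We now cancel $E_1$ in a narrow band about $z=-1$. Write $z=-e^{-i\theta}$ with $|\theta|\le\pi$, and $x=\Delta\theta$.

**Lemma 6.** The set $\Omega_1$ can be completed to $\Omega$ so that the following holds for all $\kappa\in I_M$. The number $\Lambda=E(-1)-P(0)$ satisfies $|\Lambda-\Lambda_0|\le C_\Lambda$. There are $T\asymp\Delta M^{1/(2d)}$ and $\nu_0>0$ such that $G=1/(E-\Lambda)$ obeys

$$\Big|G-\frac1{P(T\theta)}\Big|+\frac1T\Big|\partial_\theta\Big(G-\frac1{P(T\theta)}\Big)\Big|\le M^{-\nu_0}. \tag{18}$$

The $C^1$ norm of $G/S$ on the circle is at most $M^3$.

*Proof.* Put $L_1=4qM$ and $\phi(x)=B(z)z^{L_1}/B(-1)$, so that $\phi(0)=1$. For one reference coupling in $I_M$, write

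$$(E_1-\Lambda_0)/\phi=E_0+\tilde E(x),\qquad\tilde E(0)=0 .$$

By Lemma 5, $E_0\asymp\sqrt M$ is positive. For $|x|\le M^{0.005}$, the $x$-derivatives of $\tilde E$ of orders $1,\dots,d+1$ are $O(E_0M^{-0.009})$. Changing $\kappa$ adds to $E_1$ only a bounded multiple of $1/S$.

Choose $D>0$ so that $P(Dx)$ has leading term $E_0x^d$, and set $T=D\Delta$. Let $Z_0$ be the Taylor polynomial of degree $d-1$ of $(1+ix)^d\tilde E$. Define

$$\hat r(x)=\frac{P(Dx)-E_0(1+ix)^d-Z_0(x)}{(1+ix)^d}.$$

The numerator has degree less than $d$, with real coefficients of size $O(E_0)$ in $ix$. So $r(t)$ is $e^{-t}$ times a real polynomial for $t>0$, and vanishes for $t<0$. Its supremum, integral norm and variation are $O(E_0)$. By construction,

$$E_0+\tilde E+\hat r=\frac{P(Dx)+[(1+ix)^d\tilde E-Z_0]}{(1+ix)^d}. \tag{19}$$

*Rounding.* On $[0,\log^2M]$, cut the positive and the negative part of $r/B(-1)$ into consecutive cells of unit mass, discarding the two leftovers. Draw one point $t_i$ from each cell, independently and according to this mass. Add to $\Omega$ the integer nearest to $L_1+\Delta t_i$ that is even for a positive cell and odd for a negative cell.

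The expected number of pairs closer than $q$ is $O(E_0^2q/\Delta)=o(1)$. The result is $E=E_1+\phi\,\Sigma$, where $\Sigma$ is a sum of $O(E_0)$ bounded terms with the following properties.

- At $x=0$, $|\Sigma-\hat r|\le B(-1)+o(1)$, since only the leftovers and a negligible tail contribute.
- The $x$-derivative of $\Sigma-\hat r$ is $O((1+|x|)\log^4M)$, since the cells have total length at most $2\log^2M$.
- With probability tending to one, $|\Sigma|\le CE_0/(\Delta|\sin\theta|)+O(\sqrt{E_0}\log M)$ for all $\theta$. The first term bounds the expectation, by summation by parts on each parity class. The second comes from Hoeffding's inequality on a net.

Fix a realization with these properties and with gaps at least $q$. The first property gives the bound on $\Lambda$, with $C_\Lambda$ depending only on $a_0$ and $I$.

*The band $|x|\le1$.* Equation (19) and the second property give

$$E-\Lambda=\phi\,(1+ix)^{-d}\,[P(Dx)+Z_1(x)],$$

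where $Z_1(0)=0$ and $|\partial_xZ_1|\le C(\log^4M+E_0M^{-0.009}|x|^{d-1})$. We have $|P(Dx)|\asymp(1+D|x|)^d$ and $D^d\asymp E_0$. Hence $Z_1/P(Dx)$ and its derivative with respect to $Dx$ are $O(D^{-1}\log^4M+M^{-0.009})$. Replacing $(1+ix)^d/\phi$ by $1$ changes $G$, and its derivative with respect to $Dx$, by $O(1/D)$. This proves Eq. (18) in the band.

*Outside the band.* We claim that $|E-\Lambda|\ge c|E_1|$.

- For $1\le|x|\le M^{0.005}$, the right side of Eq. (19) has modulus at least $cE_0$, while $\Sigma-\hat r=o(E_0)$.
- For $|x|\ge M^{0.005}$ and $|1-z|\ge1/M$, the third property gives $\Sigma=o(E_0)$.
- For $|1-z|\le1/M$, we have $\Sigma=O(E_0)=o(|E_1|)$ by Eq. (16).

Since $|E'|\le|E_1'|+CE_0L$, Eq. (16) now gives $|G|\le CM^{-1/2}$ and $|G'|\le CM$. Also $1/P(T\theta)$ and its derivative with respect to $T\theta$ are $O(1/E_0)$ here. As $T\ge M^{1.01}$, Eq. (18) follows.

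For $|1-z|\ge M^{-1.03}$, the bound on $G/S$ follows from Eq. (18) and $|S|\ge c|1-z|$. Closer to $1$, the function $S(E-\Lambda)$ is bounded away from zero and has derivative $O(L^2)$. ∎

## IX. Chaotic fluctuations in the collective motion

We now solve the exact equation (7). Introduce the local mean-square norm

$$\|y\|_*^2=\sup_n\frac1T\sum_m\frac{y_m^2}{1+(m-n)^2/T^2}.$$

A multiplier $G_2$ acts in this norm with bound $C(\sup|G_2|+T^{-1}\sup|G_2'|)$. Indeed, each weighted norm in the supremum is dual, under the Fourier transform, to a Sobolev norm $(\|\psi\|_2^2+T^{-2}\|\psi'\|_2^2)^{1/2}$.

Split $G=G_1+G_2$, where $G_1$ is convolution with $(-1)^jT^{-1}\mathcal K_P(j/T)$. By Poisson summation its symbol is $\sum_k1/P(T(\theta+2\pi k))$. Equation (18) therefore gives

$$\|G_2y\|_*\le CM^{-\nu_0}\|y\|_*. \tag{20}$$

Let $\mathcal Y$ consist of triples $(e,y,u)$, where $e$ is a function on $\mathbb R$ and $y,u$ are sequences, subject to

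$$|e|\le\delta_2,\qquad\operatorname{Lip}e\le C_2,\qquad\|y\|_*\le M^{-\nu_0/2},\qquad\sup|u_n|\le\varepsilon M^5 .$$

This set is convex, and it is compact under locally uniform and pointwise convergence. For $A\in\mathcal X$ put

$$\tilde A=A+e,\qquad W_n=(-1)^n\tilde A(n/T)+y_n,\qquad\mathcal J=\mathcal N(W)-\Lambda W+\mathcal E(u).$$

We have $|W_n|\le M$. By Eq. (10), only the terms $|j|\le C\log M$ of $\mathcal N$ matter, up to $O(1/M)$, and each is uniformly Lipschitz. Removing $y$ therefore costs $O(M^{-\nu_0/2}\log M)$ in $\|\cdot\|_*$. Freezing $\tilde A$ over the delay costs $O(LT^{-1}\log M)$. Both tend to zero, so

$$\mathcal J_n=g_0\big(\tilde A(n/T)\big)+(-1)^n\big[b(\tilde A)+\tilde A\big](n/T)+\mathcal R_n,\qquad\|\mathcal R\|_*=o(1). \tag{21}$$

Define

$$\mathcal A(t)=\frac1T\sum_m\mathcal K_P(t-m/T)(-1)^m\mathcal J_m ,$$

so that $(G_1\mathcal J)_n=(-1)^n\mathcal A(n/T)$. The kernel $\mathcal K_P$ and its derivative decay exponentially. In this sum the $g_0$ term of Eq. (21) cancels by alternation, the middle term gives a Riemann sum, and the remainder is small by the Cauchy–Schwarz inequality. Thus, uniformly,

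$$\mathcal A=\mathcal K_P*[b(\tilde A)+\tilde A]+o(1). \tag{22}$$

Apply Lemma 3 with $\mathfrak e=[b(\tilde A)+\tilde A]-[b(A)+A]$ and with $\Xi$ given by

$$e\mapsto\mathcal A-\mathcal K*[b(\tilde A)+\tilde A],\qquad y\mapsto G_2\mathcal J,\qquad u\mapsto s_0\varepsilon\,(G/S)\,\mathcal J.$$

The choice of $\delta_2$ gives $|\mathfrak e|\le\delta_0$. For large $M$, the map $\Xi$ takes values in $\mathcal Y$:

- The new $e$ is bounded by $\delta_2$, by Eqs. (15) and (22). Its Lipschitz constant is controlled by $\|\mathcal J\|_*\le C$, which fixes $C_2$.
- The new $y$ satisfies its bound by Eq. (20).
- The new $u$ satisfies its bound because $G/S$ has a kernel of $\ell^1$ norm $O(M^3)$, and $|\mathcal J_n|\le M$.

All kernels are summable, so these maps are continuous.

For each $\mathcal I\subset\mathbb Z$ we obtain a fixed point. Equation (12) says that $A=\mathcal K*[b(\tilde A)+\tilde A]$. Hence $\tilde A=\mathcal A$ and $W=G\mathcal J$. The equation for $u$ then gives

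$$Su=s_0\varepsilon W,\qquad S(E-\Lambda)u=s_0\varepsilon\mathcal J .$$

Together these are exactly Eq. (7). We have constructed a solution of Eq. (1) with

$$\sup_n|h_n-h_*|\le\delta:=C\varepsilon M^5,\qquad\log(1/\delta)\asymp L .$$

Take the $2^n$ subsets of $\{0,\dots,n-1\}$. Any two of the corresponding functions $A$ differ by more than $\delta_1/2$ on an interval of fixed length near $[-C_1,C_1n]$. The corrections $e$ are smaller than $\delta_1/8$, and the corrections $y$ have mean square $o(1)$ on the corresponding $cT$ sites. So the two sequences $W$ differ by at least $\delta_1/8$ at one of these sites.

Since $Su=s_0\varepsilon W$ and the coefficients of $S$ decay exponentially, the two mean fields differ by at least $c\varepsilon$ within $O(\log M)$ steps of that site. We have $2^n$ distinguishable records of length $O(nT)$. For large $M$ this yields

$$H(\delta)\ge c/T\ge(\log1/\delta)^{-1-1/d}.$$

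The argument holds for every $\kappa\in I_M$, and for all parameters within $\varepsilon^2$ of $(a,\kappa)$. Since $a\to a_0$, $\delta\to0$ and $\mathfrak m(I\setminus I_M)\to0$, the Proposition follows, and with it the Theorem. ∎

## X. Summary and discussion

We have shown that the nonlinear Frobenius–Perron equation for globally coupled tent maps has positive topological entropy on an open dense set of parameters. The result covers every positive coupling, however weak, and the chaos is visible in the mean field itself.

For generic slopes there is also no smallest scale of chaotic motion: every neighborhood of the stationary state contains a set of positive entropy. Equation (3) says that, along a sequence of scales, an entropy rate $H$ is available within the amplitude $\exp(-H^{-1+o(1)})$. This is a rigorous one-sided counterpart, for entropy, of the relation $\delta_c\sim\exp(-1/\lambda)$ observed in [3].

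Some exceptional slopes are to be expected, since Keller's theorem [6] excludes collective motion at silver slopes for weak coupling. The chaotic parameters constructed here accumulate on every silver slope.

We have not proved that these chaotic sets attract typical initial distributions, nor that they exist for Lebesgue-almost every slope. The law $\lambda\sim K^2$ of [3,4] for the exponent along the numerically observed motion is also not established here.
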